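\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\let\leq=\leqslant
\let\geq=\geqslant
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\D}{\boldsymbol{D}}
\newcommand{\Fm}{\boldsymbol{Fm}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\lang}{\mathscr{L}}
\newcommand{\Th}{\mathcal{T}\!h\,}
\newcommand{\Om}{\boldsymbol{\varOmega}}
\newcommand{\Su}{\widetilde{\boldsymbol{\varOmega}}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Id}{\mathrm{Id}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{fact}[Theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{exa}[Theorem]{Example}
\newtheorem{problem}{Problem}

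\begin{document}
\title[The transfer problem for truth predicates]{The scope of the transfer theorems for truth predicates in matrix semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Abstract algebraic logic, Leibniz operator, Suszko operator, transfer problem, implicit definability, protoalgebraic logic, Maltsev term}
\subjclass[2020]{03G27, 03B22, 03C40}

\begin{abstract}
The truth sets of a logic are implicitly definable exactly when its Leibniz operator is injective on the filters of every algebra. Injectivity on theories is known to suffice when the logic is protoalgebraic (Czelakowski and Jansana) or its language is countable (Moraschini), but not in general. We enlarge both classes and show that the enlargements are optimal. Call a logic \emph{polynomially protoalgebraic} when each of its models has an implication made of polynomial functions. Besides protoalgebraic logics, this covers every logic determined by matrices with a common Maltsev term. We prove that a finitary logic whose Leibniz operator is injective on theories is polynomially protoalgebraic if and only if injectivity transfers for all its expansions, if and only if all its expansions satisfy Beth's definability theorem for truth sets. Moreover, injectivity transfers for all logics in a given language if and only if it does so for the finitary ones, if and only if the language is countable or has no connective of arity at least two. All these transfer theorems derive from one L\"owenheim--Skolem property. Finally, we characterize definability with parameters by means of the Suszko operator.
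\end{abstract}

\maketitle

\section{Introduction}

In abstract algebraic logic a propositional logic is studied through its reduced matrix models $\langle \A,F\rangle$, where the \emph{truth set} $F$ collects the designated elements of the algebra $\A$ \cite{Cz01,Font}. The extent to which $\A$ determines $F$ is measured by the \emph{Leibniz operator}, which assigns to a deductive filter the largest congruence compatible with it. In particular, truth is \emph{implicitly definable}, in the sense that no algebra carries two different reduced models, precisely when this operator is injective on the filters of every algebra.

Most conditions on the Leibniz operator need only be checked on the theories of a logic, from where they \emph{transfer} to arbitrary algebras. Raftery asked whether injectivity is one of them \cite[Problem 1]{Ra06}. Czelakowski and Jansana \cite{CzJa00} had shown that this is so for protoalgebraic logics. In that setting more is true, as injectivity on theories forces truth to be definable by equations. Statements of this kind are known as \emph{Beth's definability theorems} \cite{CzJa00,He97,Ra06}. Later Moraschini \cite[Theorems 5.6 and 6.7]{Mo18} proved that injectivity transfers for every logic in a countable language, and refuted the general statement with a logic having continuum many binary connectives and constants. To our knowledge these are the best results on the transfer problem. Their proofs look unrelated, and Gil-F\'erez asked whether the two positive ones have a common source \cite[Problem 2]{Mo18}. The purpose of this paper is to find such a source, and to determine how far each of the two results extends.

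We first consider hypotheses on the rules of the logic. Recall that a logic is \emph{protoalgebraic} \cite{BP86} if there is a set of formulas $\Delta(x,y)$ such that $\emptyset\vdash\Delta(x,x)$ and $x,\Delta(x,y)\vdash y$. We say that it is \emph{polynomially protoalgebraic} if each model has a set of polynomial functions with the analogous properties, where the set may vary with the model. This class is considerably larger. It contains every logic determined by matrices whose algebras share a Maltsev term, however the designated elements are chosen. It also contains the logics preserving degrees of truth of residuated lattices, which are seldom protoalgebraic \cite{Bou09}. We prove that both the transfer theorem and Beth's theorem hold for all expansions of a polynomially protoalgebraic logic that is finitary or has a countable language (Theorems \ref{Thm:PPTransfer} and \ref{Thm:Beth}).

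Our main result adds that this is the exact boundary. Take a logic that is finitary or has a countable language, and whose Leibniz operator is injective on theories. Then \emph{injectivity transfers for all its expansions if and only if it is polynomially protoalgebraic}, and the same equivalence holds for Beth's theorem (Theorem \ref{Thm:Main}).

Next we consider hypotheses on the language. We show that \emph{injectivity transfers for all logics in a language if and only if the language is countable or all its connectives have arity at most one} (Theorem \ref{Thm:Languages}). In every other language there is a \emph{finitary} counterexample. Thus one binary connective and $\aleph_1$ constants already suffice for the transfer to fail.

The transfer theorems just mentioned, old and new, are consequences of a single L\"owenheim--Skolem property, in which subalgebras are replaced by subalgebras of powers (Theorem \ref{Thm:LS}). This answers the question of Gil-F\'erez. They apply equally to order-reflection and to the variants that disregard the empty filter. We conclude with the other question of \cite{Mo18}, namely Problem 1, which asks for a description of equational definability with parameters in terms of the Suszko operator. The right condition is order-reflection on non-empty filters, while the expected one, injectivity on non-empty filters, is too weak (Theorem \ref{Thm:Suszko} and Example \ref{Ex:Suszko}).

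Some of the ideas used below have precedents. A weakening of protoalgebraicity by a parameter, designed for logics without theorems, was studied by Barbour and Raftery \cite{BaRa03}. The separation of elements by formulas with fresh parameters is standard in the protoalgebraic case \cite{Cz01}. Our counterexamples develop the counting idea of \cite[Section 6]{Mo18}, that countably many variables cannot name uncountably many separating elements. Classes of logics closed under \emph{compatible} expansions are investigated by Jansana and Moraschini \cite{JaMo}, whereas the expansions considered here are arbitrary.

\section{Matrices and the Leibniz operator}

We follow the conventions of \cite{Mo18} and refer to \cite{Cz01,Font} for the standard facts below. The formula algebra $\Fm$ of a language $\lang$ is built over a countably infinite set of variables, and constants count as connectives of arity zero. A \emph{logic} $\LL$ is a substitution-invariant consequence relation $\vdash_{\LL}$ on $Fm$, not necessarily finitary. A set $F\subseteq A$ is a \emph{filter} of $\LL$ on $\A$, and $\langle\A,F\rangle$ is a \emph{model} of $\LL$, if $\Gamma\vdash_{\LL}\varphi$ and $h[\Gamma]\subseteq F$ imply $h(\varphi)\in F$ for all homomorphisms $h\colon\Fm\to\A$. Filters are closed under intersections and under inverse images by homomorphisms. The filters on $\Fm$ are the \emph{theories}, and they form the set $\Th\LL$.

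A logic $\LL'$ in a language $\lang'\supseteq\lang$ is an \emph{expansion} of $\LL$ if $\Gamma\vdash_{\LL}\varphi$ implies $\Gamma\vdash_{\LL'}\varphi$. It is \emph{conservative} if the converse holds for $\lang$-formulas. The $\lang$-reduct of a model of an expansion of $\LL$ is a model of $\LL$.

A congruence $\theta$ is \emph{compatible} with $F$ when $F$ is a union of $\theta$-classes. In this case $F/\theta$ is a filter whenever $F$ is. The largest congruence of $\A$ compatible with $F$ is denoted by $\Om^{\A}F$, or simply by $\Om F$, and $\langle\A,F\rangle$ is \emph{reduced} if $\Om F$ is the identity relation $\Id$. A \emph{polynomial} of $\A$ is a term function in which some arguments are fixed at elements of $A$. A \emph{context} is a unary polynomial $\varphi^{\A}(x,\vec c\,)$ such that $x$ occurs exactly once in $\varphi$.

\begin{Lemma}\label{Lem:Basic}
Let $F\subseteq A$.
\begin{enumerate}[\normalfont 1.]
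\item $\langle a,b\rangle\in\Om^{\A}F$ if and only if $p(a)\in F\Leftrightarrow p(b)\in F$ for every context $p$ of $\A$.
\item If $h\colon\B\to\A$ is a surjective homomorphism, then $\Om^{\B}h^{-1}[F]=h^{-1}\Om^{\A}F$.
\end{enumerate}
\end{Lemma}

The operator $\Om$ is \emph{order-reflecting} on a family of filters if $\Om F\subseteq\Om G$ implies $F\subseteq G$. It is \emph{completely order-reflecting} if $\bigcap_{j}\Om F_j\subseteq\Om G$ implies $\bigcap_j F_j\subseteq G$. The word \emph{almost} restricts a property to non-empty filters. By a \emph{basic property} we mean one of the following four: injectivity, order-reflection, almost injectivity and almost order-reflection. A basic property \emph{transfers} for $\LL$ if its validity on $\Th\LL$ implies its validity on the filters of every algebra. Since $\Om\emptyset=\Om Fm$, injectivity on $\Th\LL$ implies that $\LL$ has theorems, and hence that all its filters are non-empty.

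Truth is \emph{equationally definable} for $\LL$ if there is a set of equations $\tau(x)$ whose set of solutions in $\A$ is $F$, for every reduced model $\langle\A,F\rangle$. It is \emph{almost parametrically equationally definable} if there is a set of equations $\tau(x,\vec y\,)$ such that $F=\{a:\A\vDash\tau(a,\vec c\,)\text{ for all }\vec c\,\}$, for every reduced model with $F\neq\emptyset$. We rely on the following results.

\begin{Theorem}\label{Thm:Known}\leavevmode
\begin{enumerate}[\normalfont 1.]
\item \textup{(Raftery \cite[Theorem 28]{Ra06})} Truth is equationally definable for $\LL$ if and only if $\Om$ is completely order-reflecting on the filters of every algebra.
\item \textup{(Moraschini \cite[Theorem 3.9]{Mo18})} Truth is almost parametrically equationally definable for $\LL$ if and only if $\Om$ is almost completely order-reflecting on the filters of every algebra.
\end{enumerate}
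\end{Theorem}

\begin{Lemma}[{Moraschini \cite[Lemma 5.5]{Mo18}}]\label{Lem:Countable}
Let $\langle\A,F\rangle$ and $\langle\A,G\rangle$ be reduced matrices in a countable language. Every countable subset of $A$ lies in a countable subalgebra $\B$ of $\A$ such that $\langle\B,F\cap B\rangle$ and $\langle\B,G\cap B\rangle$ are reduced.
\end{Lemma}

\section{Reduced subpowers}

Given a set $H$ of homomorphisms from $\Fm$ to $\A$ and a filter $F$ on $\A$, we put
\[
F_H\coloneqq\bigcap_{h\in H}h^{-1}[F]\qquad\text{and}\qquad\Ker H\coloneqq\bigcap_{h\in H}\Ker h .
\]
Then $F_H$ is a theory and $\Ker H$ is compatible with it, so that $\Ker H\subseteq\Om F_H$. Fix two distinct variables $x$ and $y$.

\begin{Definition}
A logic has the \emph{L\"owenheim--Skolem property} if the following holds for all its reduced models $\langle\A,F\rangle$ and $\langle\A,G\rangle$ with $F,G\neq\emptyset$, and all $a,b\in A$. There is a non-empty set $H$ of homomorphisms from $\Fm$ to $\A$, each sending $x$ to $a$ and $y$ to $b$, such that
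\[
\Om F_H=\Ker H=\Om G_H .
\]
\end{Definition}

In other words, some power $\A^H$ has a countably generated subalgebra that contains the constant tuples $a$ and $b$, and on which both $F^H$ and $G^H$ induce reduced matrices.

\begin{Theorem}\label{Thm:LS}
If $\LL$ has the L\"owenheim--Skolem property, then every basic property transfers for $\LL$.
\end{Theorem}

\begin{proof}
Injectivity and order-reflection on $\Th\LL$ imply that all filters are non-empty, so it is enough to treat the two ``almost'' properties. Let $F$ and $G$ be non-empty filters on $\A$ with $\Om F\subseteq\Om G$. After factoring by $\Om F$, we may assume that $\Om F=\Id$. Take any $a\in F$ and $b\in G$.

Suppose that $\Om$ is almost injective on $\Th\LL$ and that $\Om F=\Om G$. Let $H$ be given by the L\"owenheim--Skolem property for $F,G,a,b$. The theories $F_H$ and $G_H$ contain $x$ and $y$ respectively, and have the same Leibniz congruence. Hence they are equal. So $x\in G_H$, that is, $a\in G$. This proves $F\subseteq G$, and the other inclusion is symmetric.

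Suppose instead that $\Om$ is almost order-reflecting on $\Th\LL$. Let $H$ be given for $F,F,a,b$. Again $x\in F_H$ and $y\in G_H$, and now $\Om F_H=\Ker H\subseteq\Om G_H$. Hence $F_H\subseteq G_H$, and $a\in G$.
\end{proof}

In the first two instances of this theorem a single homomorphism suffices.

\begin{Lemma}\label{Lem:SmallLanguages}
If $\lang$ is countable, or if all its connectives have arity at most one, then every logic in $\lang$ has the L\"owenheim--Skolem property.
\end{Lemma}

\begin{proof}
Let $\A,F,G,a,b$ be as in the definition. There is a countably generated subalgebra $\B$ of $\A$ containing $a$ and $b$ such that $\langle\B,F\cap B\rangle$ and $\langle\B,G\cap B\rangle$ are reduced. In the first case this is Lemma \ref{Lem:Countable}. In the second case contexts have no parameters, so by Lemma \ref{Lem:Basic}(1) the subalgebra generated by $a$ and $b$ will do. Choose a surjective homomorphism $h\colon\Fm\to\B$ with $h(x)=a$ and $h(y)=b$. By Lemma \ref{Lem:Basic}(2) we can take $H=\{h\}$.
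\end{proof}

\section{Polynomially protoalgebraic logics}

\begin{Definition}
A logic is \emph{polynomially protoalgebraic} if for every model $\langle\A,F\rangle$, every $a\in F$ and every $b\in A\smallsetminus F$ there is a binary polynomial $q$ of $\A$ such that
\[
q(c,c)\in F\text{ for all }c\in A,\qquad\text{and}\qquad q(a,b)\notin F .
\]
\end{Definition}

As only countably many variables are available, we need some control over the number of formulas from which these polynomials arise.

\begin{Definition}
A \emph{test} of $\LL$ is a set of formulas $\Delta(x,y,\vec z\,)$, where $\vec z$ is a finite and possibly empty tuple of variables, such that $z\vdash_{\LL}\Delta(x,x,z,\dots,z)$. Given a model $\langle\A,F\rangle$, we put
\[
P_\Delta(F)\coloneqq\{\vec d:\Delta^{\A}(c,c,\vec d\,)\subseteq F\text{ for all }c\in A\}.
\]
The test \emph{separates} $a$ from $b$ if $\Delta^{\A}(a,b,\vec d\,)\nsubseteq F$ for some $\vec d\in P_\Delta(F)$. We say that $\LL$ is \emph{uniformly polynomially protoalgebraic} if it has a countable family of tests such that, in every model $\langle\A,F\rangle$, each $a\in F$ is separated from each $b\notin F$ by a member of the family.
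\end{Definition}

The condition imposed on tests guarantees that
\begin{equation}\label{Eq:Constant}
\langle t,\dots,t\rangle\in P_\Delta(F)\quad\text{for every }t\in F .
\end{equation}

\begin{Lemma}\label{Lem:Uniform}\leavevmode
\begin{enumerate}[\normalfont 1.]
\item The class of uniformly polynomially protoalgebraic logics contains the protoalgebraic logics, is closed under expansions, and consists of polynomially protoalgebraic logics.
\item If a polynomially protoalgebraic logic is finitary or has a countable language, then it is uniformly polynomially protoalgebraic.
\end{enumerate}
\end{Lemma}

\begin{proof}
1. A set $\Delta(x,y)$ witnessing protoalgebraicity is a test that separates every $a\in F$ from every $b\notin F$. A family of tests for $\LL$ also works for any expansion, because reducts of models are models. The last assertion is immediate.

2. We claim that, in every model $\langle\A,F\rangle$, each $a\in F$ is separated from each $b\notin F$ by a test consisting of one formula. Let $H$ be the set of all homomorphisms $\Fm\to\A$ sending $x$ to $a$ and $y$ to $b$. Let $\sigma$ be the substitution that sends $y$ to $x$ and fixes the other variables. Then
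\[
\Gamma\coloneqq F_H\cap\{\varphi: x\vdash_{\LL}\sigma\varphi\}
\]
is a theory with $x\in\Gamma$ and $y\notin\Gamma$. Apply polynomial protoalgebraicity to the model $\langle\Fm,\Gamma\rangle$. This gives a formula $\delta$ and a finite tuple $\vec v$ of variables other than $x$ and $y$ such that
\[
\delta(\varphi,\varphi,x,y,\vec v\,)\in\Gamma\text{ for all }\varphi\in Fm,\qquad\text{and}\qquad\delta(x,y,x,y,\vec v\,)\notin\Gamma .
\]
Taking for $\varphi$ a new variable $w$, we obtain
\[
x\vdash_{\LL}\delta(w,w,x,x,\vec v\,)\qquad\text{and}\qquad\delta^{\A}(c,c,a,b,\vec d\,)\in F\text{ for all }c,\vec d .
\]
Substituting $x$ for $\vec v$ in the first condition shows that $\{\delta\}$ is a test. Substituting $x$ for $w$ shows that $x\vdash_{\LL}\sigma\delta(x,y,x,y,\vec v\,)$. Therefore $\delta(x,y,x,y,\vec v\,)\notin F_H$, which means that $\delta^{\A}(a,b,a,b,\vec d\,)\notin F$ for some $\vec d$. By the second condition $\langle a,b,\vec d\,\rangle\in P_{\{\delta\}}(F)$, and the claim follows.

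If the language is countable, there are only countably many one-formula tests, and we are done. If $\LL$ is finitary, its models form an elementary class. Moreover, ``$\{\delta\}$ separates $a$ from $b$'' is a first-order statement. By the claim and the compactness theorem, finitely many one-formula tests suffice.
\end{proof}

\begin{exa}[\textsf{Maltsev terms}]\label{Ex:Maltsev}
Suppose that a formula $\delta(x,y,z)$ satisfies
\[
z\vdash_{\LL}\delta(x,x,z)\qquad\text{and}\qquad x,\delta(x,y,x)\vdash_{\LL}y .
\]
Then $\{\delta\}$ is a test, and it separates any $a\in F$ from any $b\notin F$ by means of the parameter $a$. Hence $\LL$ is uniformly polynomially protoalgebraic.

This applies when $\LL$ is determined by matrices whose algebras satisfy $m(x,x,y)\approx y\approx m(y,x,x)$ for a common term $m$: take $\delta\coloneqq m(y,x,z)$. It also applies to the logics preserving degrees of truth of commutative integral residuated lattices \cite{Bou09}: take $\delta\coloneqq z\cdot(x\to y)$.

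Such logics need not be protoalgebraic, even when they have theorems. Consider the four-element Boolean algebra with its non-zero elements designated. If $\gamma(x,x)$ is a theorem of the logic of this matrix, then it is a classical tautology, and so $\gamma(a,0)\geq\lnot a>0$ for an atom $a$. Thus no set of such formulas $\gamma(x,y)$ yields $y$ from $x$.
\qed
\end{exa}

The next example shows that the gain over protoalgebraicity persists when the Leibniz operator is injective on theories.

\begin{exa}[\textsf{Two finite matrices}]\label{Ex:Two}
Let $\A$ and $\B$ be the algebras on $\{0,1\}$ with a binary operation $\to$ and a ternary operation $r$, given in Boolean notation by
\[
\begin{aligned}
x\to^{\A}y&\coloneqq\lnot x\lor y, &\qquad r^{\A}(x,y,z)&\coloneqq z,\\
x\to^{\B}y&\coloneqq 1, & r^{\B}(x,y,z)&\coloneqq\lnot x\lor y\lor z .
\end{aligned}
\]
The logic $\LL$ determined by $\langle\A,\{1\}\rangle$ and $\langle\B,\{1\}\rangle$ validates
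\[
\emptyset\vdash x\to x,\qquad x,\,x\to y\vdash r(z,z,y),\qquad x,\,r(x,y,y)\vdash y .
\]
By the first two rules $\{x\to y\}$ and $\{r(x,y,z)\}$ are tests. Let $a\in F$ and $b\notin F$ in a model. If $a\to b\notin F$, the first test separates $a$ from $b$. Otherwise the second one does, with parameter $b$. So $\LL$ is uniformly polynomially protoalgebraic.

Now, $\{\langle0,0\rangle,\langle0,1\rangle,\langle1,1\rangle\}$ is a subuniverse of $\A\times\B$. Hence $\gamma^{\A}(0,0)=1$ implies $\gamma^{\B}(1,0)=1$ for every formula $\gamma(x,y)$, and $\LL$ is not protoalgebraic.

Lastly, let $\Gamma$ be a theory. If $\varphi\in\Gamma$, then $\varphi$ and $\varphi\to\varphi$ agree under all homomorphisms into $\A$ or $\B$ that send $\Gamma$ into $\{1\}$, whence $\langle\varphi,\varphi\to\varphi\rangle\in\Om\Gamma$. The converse holds by compatibility. Thus $\Om$ is injective on $\Th\LL$. All of this remains true after adding uncountably many constants, interpreted as $1$.
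\qed
\end{exa}

On the other hand, the $\langle\land,\lor,1\rangle$-fragment of classical logic is not polynomially protoalgebraic, since the polynomials of its two-element model are monotone.

\section{Transfer and Beth's theorem}

In this section $\LL$ is uniformly polynomially protoalgebraic, and $\mathcal D$ is a countable family of tests witnessing this. A \emph{parameter system} consists of an infinite set $V$ of variables and, for each $\Delta\in\mathcal D$ and $n\in\omega$, a tuple $\vec z_{\Delta,n}$ of distinct variables whose length is the number of parameters of $\Delta$. The tuples are required to be disjoint from each other and from $V$. As $\mathcal D$ is countable, every infinite set of variables contains a parameter system. With such a system we associate the set of formulas
\[
U\coloneqq\bigcup\{\Delta(\varphi,\varphi,\vec z_{\Delta,n}):\Delta\in\mathcal D,\ n\in\omega,\ \varphi\in Fm\}.
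\]

Let $\langle\A,F\rangle$ be a model. A homomorphism $h\colon\Fm\to\A$ is \emph{$F$-admissible} if $h(\vec z_{\Delta,n})\in P_\Delta(F)$ for all $\Delta$ and $n$. In this case $h[U]\subseteq F$. A set $H$ of $F$-admissible homomorphisms is \emph{saturated} if it contains every $F$-admissible homomorphism that agrees with some member of $H$ on the variables outside the system.

\begin{Lemma}\label{Lem:Key}
Let $H$ be a saturated set of $F$-admissible homomorphisms, and let $U\subseteq\Gamma\subseteq F_H$. Then $\Om\Gamma\subseteq h^{-1}\Om^{\A}F$ for every $h\in H$.
\end{Lemma}

\begin{proof}
Suppose that $h\in H$ and $\langle h(\varphi),h(\psi)\rangle\notin\Om^{\A}F$. By Lemma \ref{Lem:Basic}(1) and symmetry, we may assume that there are a formula $\gamma$ and a finite tuple $\vec e$ in $A$ such that
\[
a\coloneqq\gamma^{\A}(h(\varphi),\vec e\,)\in F\qquad\text{and}\qquad b\coloneqq\gamma^{\A}(h(\psi),\vec e\,)\notin F .
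\]
There are $\Delta\in\mathcal D$, $\delta\in\Delta$ and $\vec d\in P_\Delta(F)$ with $\delta^{\A}(a,b,\vec d\,)\notin F$. Choose distinct variables $\vec v$ in $V$, as many as the entries of $\vec e$, and a tuple $\vec z=\vec z_{\Delta,n}$, so that none of these variables occurs in $\varphi$ or $\psi$. Let $g$ send $\vec v$ to $\vec e$ and $\vec z$ to $\vec d$, and agree with $h$ on the remaining variables. By saturation $g\in H$. Now
\[
\delta(\gamma(\varphi,\vec v\,),\gamma(\varphi,\vec v\,),\vec z\,)\in U\subseteq\Gamma .
\]
In contrast, $g$ sends $\delta(\gamma(\varphi,\vec v\,),\gamma(\psi,\vec v\,),\vec z\,)$ to $\delta^{\A}(a,b,\vec d\,)\notin F$. So this formula is not in $F_H$, and therefore not in $\Gamma$. We conclude that $\langle\varphi,\psi\rangle\notin\Om\Gamma$.
\end{proof}

\begin{Theorem}\label{Thm:PPTransfer}
Every uniformly polynomially protoalgebraic logic has the L\"owenheim--Skolem property. Consequently, every basic property transfers for it.
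\end{Theorem}

\begin{proof}
Let $\langle\A,F\rangle$ and $\langle\A,G\rangle$ be reduced models with $F,G\neq\emptyset$, and let $a,b\in A$. Take two parameter systems with no variable in common, both avoiding $x$ and $y$. Let $H$ consist of all homomorphisms that send $x$ to $a$ and $y$ to $b$, are $F$-admissible for the first system, and are $G$-admissible for the second. By \eqref{Eq:Constant} the set $H$ is non-empty, and it is saturated in both senses. Lemma \ref{Lem:Key}, applied to $\Gamma=F_H$ and the first system, gives $\Om F_H\subseteq\Ker H$. The second system gives $\Om G_H\subseteq\Ker H$. The reverse inclusions always hold. The last assertion follows from Theorem \ref{Thm:LS}.
\end{proof}

The same lemma extends Beth's theorem beyond protoalgebraic logics.

\begin{Theorem}\label{Thm:Beth}
If $\LL$ is uniformly polynomially protoalgebraic and $\Om$ is injective on $\Th\LL$, then truth is equationally definable for $\LL$.
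\end{Theorem}

\begin{proof}
We verify the condition in Theorem \ref{Thm:Known}(1). Let $F_j$ ($j\in J$) and $G$ be filters on $\A$ with $\bigcap_j\Om F_j\subseteq\Om G$, and let $a\in\bigcap_jF_j$. Fix a parameter system avoiding $x$. Let $H_j$ be the saturated set of all $F_j$-admissible homomorphisms that send $x$ to $a$.

As $\LL$ has theorems, some $t\in A$ belongs to all filters on $\A$. Let $g\colon\Fm\to\A$ send $x$ to $a$ and every other variable to $t$. By \eqref{Eq:Constant}, the map $g$ is $G$-admissible and belongs to every $H_j$. Put
\[
\Gamma\coloneqq\bigcap_{j\in J}(F_j)_{H_j},\qquad
\Gamma'\coloneqq\Gamma\cap g^{-1}[G],\qquad
\theta\coloneqq\bigcap_{j\in J}\bigcap_{h\in H_j}h^{-1}\Om F_j .
\]
Then $\Gamma$ and $\Gamma'$ are theories, and $U\subseteq\Gamma'\subseteq\Gamma\subseteq(F_j)_{H_j}$ for every $j$. By Lemma \ref{Lem:Key} both $\Om\Gamma$ and $\Om\Gamma'$ are included in $\theta$.

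Conversely, $\theta$ is clearly compatible with $\Gamma$. It is also compatible with $g^{-1}[G]$, because
\[
\theta\subseteq\bigcap_{j\in J}g^{-1}\Om F_j\subseteq g^{-1}\Om G .
\]
Hence it is compatible with $\Gamma'$, and $\Om\Gamma=\theta=\Om\Gamma'$. By injectivity $\Gamma=\Gamma'$. Since $x\in\Gamma$, we obtain $a=g(x)\in G$.
\end{proof}

\section{Failure of transfer for finitary logics}

We now show that Lemma \ref{Lem:SmallLanguages} covers all the languages in which transfer is automatic. Let $\kappa$ be an uncountable cardinal, and consider the language with a binary connective $*$ and constants $c_i$ for $i<\kappa$. We view formulas as binary trees, so that each occurrence of a symbol has a \emph{position}, which is a finite sequence of zeros and ones. Two formulas \emph{clash} if they have different constants at the same position. Let $\LL_\kappa$ be the finitary logic axiomatized by
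\begin{gather*}
\text{(R1) }\ \emptyset\vdash c_i\qquad
\text{(R2) }\ x,y\vdash x*y\qquad
\text{(R3) }\ x*y,\,y\vdash x\\
\text{(R4) }\ x*(y*z)\vdash y*z\qquad
\text{(R5) }\ \varphi*z,\,\psi*z\vdash z,\ \text{ whenever $\varphi$ and $\psi$ clash.}
\end{gather*}

\begin{fact}\label{Fact:FinTheories}
$\Om$ is order-reflecting on $\Th\LL_\kappa$.
\end{fact}

\begin{proof}
Let $\Gamma$ be a theory. For a variable $z\notin\Gamma$, no two formulas in $R_z\coloneqq\{\psi:\psi*z\in\Gamma\}$ clash, by (R5). As there are countably many positions, only countably many constants occur in $R_z$. Hence there is $i<\kappa$ such that $c_i$ occurs in none of the sets $R_z$ with $z\notin\Gamma$.

Let $\gamma$ be a compound formula containing $c_i$, and let $\chi$ be any formula. We claim that
\begin{equation}\label{Eq:Conj}
\gamma*\chi\in\Gamma\iff\gamma,\chi\in\Gamma\iff\chi*\gamma\in\Gamma .
\end{equation}
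The middle condition implies the others by (R2). If $\chi*\gamma\in\Gamma$, then $\gamma\in\Gamma$ by (R4), and so $\chi\in\Gamma$ by (R3). If $\gamma*\chi\in\Gamma$, then $\chi\in\Gamma$: this follows from (R1) when $\chi$ is a constant, from (R4) when it is compound, and from the choice of $i$ when it is a variable. Then $\gamma\in\Gamma$ by (R3). This proves \eqref{Eq:Conj}.

Now let $\varphi\in\Gamma$. The formulas $\varphi*c_i$ and $c_i*c_i$ are compound, contain $c_i$, and belong to $\Gamma$. By \eqref{Eq:Conj} and induction on contexts $p$, we have $p(\varphi*c_i)\in\Gamma$ if and only if $p(c_i*c_i)\in\Gamma$. Thus $\langle\varphi*c_i,c_i*c_i\rangle\in\Om\Gamma$.

Finally, let $\Gamma'$ be a theory with $\Om\Gamma\subseteq\Om\Gamma'$. Since $c_i*c_i$ is a theorem, compatibility gives $\varphi*c_i\in\Gamma'$. By (R1) and (R3) we get $\varphi\in\Gamma'$.
\end{proof}

\begin{fact}\label{Fact:FinModels}
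Some algebra carries two different reduced models of $\LL_\kappa$, both with non-empty truth set.
\end{fact}

\begin{proof}
Let $\A$ be absolutely free over a set $W$ of $\kappa$ generators, and fix $a\in W$. As $|A|=\kappa$, there is an injection $s\mapsto w_s$ of $A$ into $W\smallsetminus\{a\}$. For $X\subseteq\{a\}$ define $F_X\subseteq A$ by recursion. It contains all constants, its intersection with $W$ is $X$, and
\[
s*t\in F_X\iff s,t\in F_X\ \text{ or }\ t=w_s .
\]
The set $F_X$ is closed under (R1) and (R2) by definition. It is closed under (R3) and (R4) because no $w_s$ belongs to $F_X$ or is a compound term. As to (R5), if $s*t$ and $s'*t$ are in $F_X$ and $t\notin F_X$, then $w_s=t=w_{s'}$, so that $s=s'$. But clashing formulas take different values under every homomorphism into $\A$. Hence $F_X$ is a filter.

If $s\neq s'$, then $s*w_s\in F_X$ and $s'*w_s\notin F_X$. So $\langle\A,F_X\rangle$ is reduced. Clearly $F_\emptyset\neq F_{\{a\}}$.
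\end{proof}

\begin{Theorem}\label{Thm:Languages}
Let $\lang$ be a language and $\mathsf P$ a basic property. The following conditions are equivalent:
\begin{enumerate}[\normalfont (i)]
\item $\mathsf P$ transfers for every logic in $\lang$.
\item $\mathsf P$ transfers for every finitary logic in $\lang$.
\item $\lang$ is countable, or all its connectives have arity at most one.
\end{enumerate}
\end{Theorem}

\begin{proof}
Lemma \ref{Lem:SmallLanguages} and Theorem \ref{Thm:LS} give (iii)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is trivial.

For (ii)$\Rightarrow$(iii), suppose that $\lang$ consists of a connective $f$ of arity $n\geq2$ and of further connectives $g_i$ for $i<\kappa$, where $\kappa$ is uncountable. We turn each algebra $\B$ in the language of $\LL_\kappa$ into an $\lang$-algebra $\B^\flat$, by reading $f(b_1,\dots,b_n)$ as $b_1*b_2$ and $g_i$ as the constant operation with value $c_i$. The algebras $\B$ and $\B^\flat$ have the same congruences.

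Let $\Fm_\kappa$ be the formula algebra of $\LL_\kappa$, and let $e\colon\Fm\to\Fm_\kappa^\flat$ be the homomorphism fixing the variables. It is surjective, and every homomorphism $\Fm\to\B^\flat$ has the form $h\circ e$ for a homomorphism $h\colon\Fm_\kappa\to\B$. It follows that
\[
\Gamma\vdash_{\LL}\varphi\iff e[\Gamma]\vdash_{\LL_\kappa}e(\varphi)
\]
defines a finitary logic $\LL$ in $\lang$, and that the filters of $\LL_\kappa$ on $\B$ are filters of $\LL$ on $\B^\flat$. The theories of $\LL$ are the sets $e^{-1}[\Gamma]$ with $\Gamma\in\Th\LL_\kappa$.

By Lemma \ref{Lem:Basic}(2) and Fact \ref{Fact:FinTheories}, the operator $\Om$ is order-reflecting on $\Th\LL$, and so has every basic property there. By Fact \ref{Fact:FinModels} it has none of them on $\A^\flat$.
\end{proof}

\section{Failure of transfer for expansions}

This section proves the converse of Theorems \ref{Thm:PPTransfer} and \ref{Thm:Beth}. Fix a logic $\LL$, in a language $\lang$, that is not polynomially protoalgebraic. Then there are a model $\langle\D,J\rangle$ and elements $u\in J$ and $v\notin J$ such that, for every binary polynomial $q$ of $\D$,
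\begin{equation}\label{Eq:Inseparable}
\text{if }q(c,c)\in J\text{ for all }c\in D,\text{ then }q(u,v)\in J .
\end{equation}

Let $\kappa$ be the successor cardinal of $|\lang|+\aleph_0$. The language $\lang^+$ extends $\lang$ with new binary connectives $*$ and $\circ_i$ for $i<\kappa$, and its formula algebra is $\Fm^+$. The \emph{indices} of a term are the ordinals $i$ such that $\circ_i$ occurs in it. For a formula $\psi$ without $*$, we denote by $\psi^-$ the $\lang$-formula obtained by repeatedly replacing $\alpha\circ_i\beta$ with $\alpha$.

The plan is as follows. The connectives $\circ_i$ will behave as first projections, and $*$ will serve to tell all the elements of a large algebra apart. However, a single theory will not be able to use $*$ to detect the order of two given arguments of $\circ_i$ for all $i$ at once.

Let $\A$ be the absolutely free $\lang^+$-algebra over a set $W$ of $\kappa$ generators, and fix a bijection $s\mapsto w_s$ from $A$ onto $W$. Write $s\sim t$ when $t$ can be obtained from $s$ by interchanging the arguments of some occurrences of the connectives $\circ_i$. This is a congruence of $\A$. Call an element \emph{special} if it has the form $s*w_r$ with $r\sim s$. Related elements have the same indices, and if one of them is special, so is the other.

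A \emph{labelling} is a map $f\colon A\to D$ that is constant on $\sim$-classes. For a labelling $f$ and $d\in\{u,v\}$, we define $\pi_{d,f}\colon A\to D$ by recursion. It sends every generator to $d$, it commutes with the connectives of $\lang$, and
\[
\pi_{d,f}(s\circ_it)\coloneqq\pi_{d,f}(s),\qquad
\pi_{d,f}(s*t)\coloneqq
\begin{cases}
u&\text{if }t=w_s,\\
v&\text{if $s*t$ is special and }t\neq w_s,\\
f(s*t)&\text{if $s*t$ is not special.}
\end{cases}
\]
The value $\pi_{d,f}(s)$ depends only on the values of $f$ at subterms of $s$. Moreover, for every formula $\psi$ without $*$,
\begin{equation}\label{Eq:Erase}
\pi_{d,f}(\psi^{\A}(s_1,\dots,s_n))=(\psi^-)^{\D}(\pi_{d,f}(s_1),\dots,\pi_{d,f}(s_n)).
\end{equation}
Put
\[
F_d\coloneqq\{s\in A:\pi_{d,f}(s)\in J\text{ for every labelling }f\}.
\]

Finally, let $\B$ be the expansion to $\lang^+$ of the formula algebra of $\lang$, in which every $\circ_i$ is the first projection and $*$ is a constant operation. We let $\LL^+$ be the logic determined by the matrices
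\[
\langle\A,F_u\rangle,\qquad\langle\A,F_v\rangle,\qquad\text{and}\qquad\langle\B,\Sigma\rangle\ \text{ for }\Sigma\in\Th\LL .
\]

\begin{fact}\label{Fact:Expansion}\leavevmode
\begin{enumerate}[\normalfont 1.]
\item $\LL^+$ is a conservative expansion of $\LL$.
\item Every formula $\psi$ without $*$ is interderivable with $\psi^-$ in $\LL^+$.
\item $\langle\A,F_u\rangle$ and $\langle\A,F_v\rangle$ are different reduced models of $\LL^+$ with non-empty truth sets.
\end{enumerate}
\end{fact}

\begin{proof}
1. Each $F_d$ is an intersection of inverse images of $J$ under $\lang$-homomorphisms. Thus the $\lang$-reducts of all the defining matrices are models of $\LL$. The matrices $\langle\B,\Sigma\rangle$ refute every rule in $\lang$ that fails in $\LL$.

2. This follows from \eqref{Eq:Erase} and the definition of $\B$.

3. The generators belong to $F_u$ and not to $F_v$. For every $s$ we have $s*w_s\in F_d$. If $s'\neq s$, then $\pi_{d,f}(s'*w_s)=v$ for the labelling $f$ with constant value $v$, and so $s'*w_s\notin F_d$. Hence $\Om F_d=\Id$.
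\end{proof}

A map $\rho$ between sets of indices acts on terms by replacing each $\circ_i$ with $\circ_{\rho(i)}$. The next fact is the only place where \eqref{Eq:Inseparable} is used.

\begin{fact}\label{Fact:Rule}
Let $I$ be the set of indices of a formula $\varphi$, and let $P\subseteq I$. Let $\varphi'$ arise from $\varphi$ by interchanging the arguments of one occurrence of a connective $\circ_i$, with $i\in P$, that lies in the scope of $*$. Let $\rho_n\colon I\to\kappa$ \textup{(}$n\in\omega$\textup{)} be injections that fix $I\smallsetminus P$ pointwise and are such that the sets $\rho_n[P]$ are pairwise disjoint. Then
\[
\{\rho_n\varphi:n\in\omega\}\vdash_{\LL^+}\varphi' .
\]
\end{fact}

\begin{proof}
The rule holds in the matrices $\langle\B,\Sigma\rangle$, because all its formulas define the same term function of $\B$. So let $d\in\{u,v\}$, and let $h\colon\Fm^+\to\A$ send every $\rho_n\varphi$ into $F_d$. Given a labelling $f$, we must show that $\pi_{d,f}(h\varphi')\in J$.

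Let $N$ be the finite set consisting of $I$ and, for each variable $z$ of $\varphi$, of the indices of $h(z)$ and, in case $h(z)=w_r$, the indices of $r$. Choose $\rho$ among the maps $\rho_n$ so that $Q\coloneqq\rho[P]$ is disjoint from $N$. Let $\bar\rho\colon\kappa\to\kappa$ invert $\rho$ on $Q$ and be the identity elsewhere. Its action on $A$, which leaves the generators fixed, preserves $\sim$. It also satisfies $\bar\rho(h(\rho\chi))=h\chi$ for every subformula $\chi$ of $\varphi$.

Write
\[
\varphi=\psi(\chi_1,\dots,\chi_m)\qquad\text{and}\qquad\varphi'=\psi(\chi_1',\dots,\chi_m'),
\]
where $\psi$ does not contain $*$, and each $\chi_k$ is a variable or has main connective $*$. We arrange that $\chi_1'$ arises from $\chi_1$ by the interchange, and that $\chi_k'=\chi_k$ for $k>1$. Then $h\chi_k'\sim h\chi_k$ for all $k$. Let $K$ be the set of those $k$ for which $\chi_k$ has an index in $P$, and note that $1\in K$. Let $S$ be the set of those $k\in K$ for which $h\chi_k$ is special.

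For each $c\in D$ we define a labelling $f_c$ by
\[
f_c(s)\coloneqq
\begin{cases}
c&\text{if $s$ has an index in $Q$ and $\bar\rho s$ is special,}\\
f(\bar\rho s)&\text{otherwise.}
\end{cases}
\]
We claim that
\begin{equation}\label{Eq:Labels}
\pi_{d,f_c}(h(\rho\chi_k))=
\begin{cases}
c&\text{if }k\in S,\\
\pi_{d,f}(h\chi_k')&\text{if }k\notin S.
\end{cases}
\end{equation}
If $k\notin K$, then $\rho\chi_k=\chi_k=\chi'_k$ and $h\chi_k$ has no index in $Q$. Hence $f_c$ and $f$ agree on all subterms of $h\chi_k$, and \eqref{Eq:Labels} holds.

If $k\in K$, then $h(\rho\chi_k)$ has the form $s*t$ and has an index in $Q$. This element is not special. Otherwise $t=w_r$ with $r\sim s$. Since $t$ is a generator, it equals $h(z)$ for a variable $z$ of $\varphi$, and the index from $Q$ occurs in $s$. But then that index occurs in $r$, contradicting $Q\cap N=\emptyset$. Therefore the left-hand side of \eqref{Eq:Labels} is $f_c(h(\rho\chi_k))$. This is $c$ when $k\in S$. When $k\notin S$, it is $f(h\chi_k)=f(h\chi_k')=\pi_{d,f}(h\chi_k')$, because $h\chi_k'$ is not special either. The claim is proved.

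For $k\in S$ the element $h\chi'_k$ is special, so that $\pi_{d,f}(h\chi_k')\in\{u,v\}$. Consider the binary polynomial $q(y_1,y_2)\coloneqq(\psi^-)^{\D}(e_1,\dots,e_m)$ of $\D$, where
\[
e_k\coloneqq
\begin{cases}
y_1&\text{if $k\in S$ and }\pi_{d,f}(h\chi_k')=u,\\
y_2&\text{if $k\in S$ and }\pi_{d,f}(h\chi_k')=v,\\
\pi_{d,f}(h\chi_k')&\text{if }k\notin S .
\end{cases}
\]
Since $(\rho\psi)^-=\psi^-$, equations \eqref{Eq:Erase} and \eqref{Eq:Labels} give $q(c,c)=\pi_{d,f_c}(h(\rho\varphi))\in J$ for every $c\in D$. From \eqref{Eq:Inseparable} and \eqref{Eq:Erase} we conclude that $\pi_{d,f}(h\varphi')=q(u,v)\in J$.
\end{proof}

For $\Gamma\in\Th\LL^+$, let $\Om^-\Gamma$ be the Leibniz congruence of $\Gamma$ on the $\lang$-reduct of $\Fm^+$. Clearly $\Om\Gamma\subseteq\Om^-\Gamma$, and Fact \ref{Fact:Expansion}(2) implies that
\begin{equation}\label{Eq:Copy}
\langle\alpha\circ_i\beta,\alpha\rangle\in\Om^-\Gamma\quad\text{for all formulas $\alpha,\beta$ and all }i<\kappa .
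\end{equation}
We use the $\Delta$-system lemma in the following form \cite[Chapter II, \S1]{Kunen}. If $\kappa$ is regular and uncountable and $I_i$ ($i<\kappa$) are finite sets, then there are a set $X\subseteq\kappa$ of size $\kappa$ and a finite set $R$ such that $I_i\cap I_j=R$ for all distinct $i,j\in X$.

\begin{fact}\label{Fact:Swap}
If $\Gamma\in\Th\LL^+$ and $\langle\alpha,\beta\rangle\in\Om^-\Gamma$, then $\langle\alpha\circ_i\beta,\beta\circ_i\alpha\rangle\in\Om\Gamma$ for some $i<\kappa$.
\end{fact}

\begin{proof}
Suppose not. For every $i<\kappa$ there is a context $p_i$ such that exactly one of $p_i(\alpha\circ_i\beta)$ and $p_i(\beta\circ_i\alpha)$ belongs to $\Gamma$. Call that formula $\varphi_i$ and the other one $\varphi_i'$.

The displayed occurrence of $\circ_i$ lies in the scope of $*$. Otherwise $p_i(x)=\psi(x,\vec\chi\,)$ for some formulas $\vec\chi$ and some $\psi$ without $*$. By Fact \ref{Fact:Expansion}(2) the two formulas would then be interderivable with $\psi^-(\alpha,\vec\chi\,)$ and $\psi^-(\beta,\vec\chi\,)$, contradicting $\langle\alpha,\beta\rangle\in\Om^-\Gamma$.

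Let $I_i$ be the set of indices of $\varphi_i$, and take $X$ and $R$ as in the $\Delta$-system lemma. We may assume that $X\cap R=\emptyset$. Then the sets $P_i\coloneqq I_i\smallsetminus R$ for $i\in X$ are pairwise disjoint, and $i\in P_i$.

Say that $i,j\in X$ are \emph{similar} if $\varphi_j=\rho\varphi_i$ for a bijection $\rho\colon I_i\to I_j$ fixing $R$ pointwise. Up to such a renaming, the indices of any formula lie in a fixed countable set. So there are at most $|\lang|+\aleph_0<\kappa$ similarity classes, and one of them is infinite. Choose $i$ and pairwise distinct $j_0,j_1,\dots$ in that class, together with bijections $\rho_n$ such that $\rho_n\varphi_i=\varphi_{j_n}\in\Gamma$. The sets $\rho_n[P_i]=P_{j_n}$ are pairwise disjoint. By Fact \ref{Fact:Rule} we get $\varphi_i'\in\Gamma$, a contradiction.
\end{proof}

\begin{fact}\label{Fact:Outcome}\leavevmode
\begin{enumerate}[\normalfont 1.]
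\item $\LL^+$ does not have the L\"owenheim--Skolem property.
\item If $\Om$ has a basic property on the filters of $\LL$ over every algebra, then it has that property on $\Th\LL^+$.
\end{enumerate}
\end{fact}

\begin{proof}
1. Let $H$ be any non-empty set of homomorphisms $\Fm^+\to\A$, and put $\Gamma\coloneqq(F_u)_H$ and $\alpha\coloneqq x\circ_0x$. By \eqref{Eq:Copy} and Fact \ref{Fact:Swap}, some pair $\langle\alpha\circ_ix,x\circ_i\alpha\rangle$ belongs to $\Om\Gamma$. This pair is not in $\Ker H$, since $\A$ is absolutely free. So $\Om(F_u)_H\neq\Ker H$, although $\langle\A,F_u\rangle$ is a reduced model and $F_u\neq\emptyset$.

2. Let $\Gamma,\Gamma'\in\Th\LL^+$ with $\Om\Gamma\subseteq\Om\Gamma'$, and let $\langle\alpha,\beta\rangle\in\Om^-\Gamma$. For some $i$ we have
\[
\langle\alpha\circ_i\beta,\beta\circ_i\alpha\rangle\in\Om\Gamma\subseteq\Om\Gamma'\subseteq\Om^-\Gamma' .
\]
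By \eqref{Eq:Copy} this gives $\langle\alpha,\beta\rangle\in\Om^-\Gamma'$. Thus $\Om\Gamma\subseteq\Om\Gamma'$ implies $\Om^-\Gamma\subseteq\Om^-\Gamma'$, and consequently $\Om\Gamma=\Om\Gamma'$ implies $\Om^-\Gamma=\Om^-\Gamma'$. As the theories of $\LL^+$ are filters of $\LL$ on the $\lang$-reduct of $\Fm^+$, the statement follows.
\end{proof}

We can now prove the main result of the paper.

\begin{Theorem}\label{Thm:Main}
Let $\LL$ be a logic that is finitary or has a countable language. The following conditions are equivalent:
\begin{enumerate}[\normalfont (i)]
\item $\LL$ is polynomially protoalgebraic.
\item Every expansion of $\LL$ has the L\"owenheim--Skolem property.
\end{enumerate}
If $\Om$ has a basic property $\mathsf P$ on $\Th\LL$, they are also equivalent to:
\begin{enumerate}[\normalfont (i)]\setcounter{enumi}{2}
\item $\mathsf P$ transfers for every expansion of $\LL$.
\end{enumerate}
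If $\Om$ is injective on $\Th\LL$, they are also equivalent to:
\begin{enumerate}[\normalfont (i)]\setcounter{enumi}{3}
\item Truth is equationally definable for every expansion $\LL'$ of $\LL$ such that $\Om$ is injective on $\Th\LL'$.
\end{enumerate}
The equivalences remain true if only conservative expansions are considered.
\end{Theorem}

\begin{proof}
Assume (i). By Lemma \ref{Lem:Uniform} all expansions of $\LL$ are uniformly polynomially protoalgebraic. Hence (ii), (iii) and (iv) follow from Theorems \ref{Thm:PPTransfer} and \ref{Thm:Beth}.

Assume that (i) fails, and consider the conservative expansion $\LL^+$. It refutes (ii) by Fact \ref{Fact:Outcome}(1). Next, suppose that $\mathsf P$ holds on $\Th\LL$. If $\mathsf P$ does not transfer for $\LL$, then $\LL$ itself refutes (iii). If it does, then $\mathsf P$ holds on $\Th\LL^+$ by Fact \ref{Fact:Outcome}(2). But it fails on the filters of $\LL^+$ over $\A$ by Fact \ref{Fact:Expansion}(3), so that $\LL^+$ refutes (iii). Finally, when $\mathsf P$ is injectivity, a logic refuting (iii) also refutes (iv), by Theorem \ref{Thm:Known}(1).
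\end{proof}

The hypothesis on $\Th\LL$ in (iii) is that of the transfer problem itself, and it is used only to prove that (iii) implies (i). We do not know whether it is needed. Also, the rule in Fact \ref{Fact:Rule} has infinitely many premises, and we do not claim that $\LL^+$ is finitary.

\begin{problem}
Does every logic that is not polynomially protoalgebraic have an expansion for which injectivity fails to transfer? For which finitary logics can such an expansion be chosen finitary?
\end{problem}

\section{Parameters and the Suszko operator}

The \emph{Suszko congruence} $\Su F$ of a filter $F$ on $\A$ is the intersection of the congruences $\Om E$, where $E$ ranges over the filters on $\A$ that contain $F$. Raftery \cite[Theorem 11]{Ra06} proved that truth is equationally definable if and only if $\Su$ is injective on the filters of every algebra. Problem 1 of \cite{Mo18} asks for a counterpart with parameters. Passing to a quotient by the Suszko congruence, in the spirit of Raftery's work, yields the following one.

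\begin{Theorem}\label{Thm:Suszko}
Truth is almost parametrically equationally definable for $\LL$ if and only if $\Su$ is almost order-reflecting on the filters of every algebra.
\end{Theorem}

\begin{proof}
We use Theorem \ref{Thm:Known}(2) in both directions. For the ``only if'' part, let $F$ and $G$ be non-empty filters with $\Su F\subseteq\Su G$. Then $\bigcap_{E\supseteq F}\Om E\subseteq\Om G$, whence $F=\bigcap_{E\supseteq F}E\subseteq G$.

For the ``if'' part, let $F_j$ ($j\in J$) and $G$ be non-empty filters on $\A$ with $\bigcap_j\Om F_j\subseteq\Om G$. We may assume that $F\coloneqq\bigcap_jF_j$ is non-empty. The congruence $\theta\coloneqq\Su F$ is included in $\bigcap_j\Om F_j$. So it is compatible with $G$, as well as with every filter $E\supseteq F$. For each such $E$ we have $\Om(E/\theta)=(\Om E)/\theta$ by Lemma \ref{Lem:Basic}(2). Therefore $\Su(F/\theta)=\Id\subseteq\Su(G/\theta)$ on $\A/\theta$. It follows that $F/\theta\subseteq G/\theta$, and hence that $F\subseteq G$.
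\end{proof}

Order-reflection cannot be weakened to injectivity here. The example showing this also proves that Theorem \ref{Thm:Beth}, unlike Theorem \ref{Thm:PPTransfer}, has no ``almost'' version.

\begin{exa}[\textsf{Almost injectivity}]\label{Ex:Suszko}
Let $\A$ and $\B$ have universes $\mathbb Z_2\times\mathbb Z_2$ and $\mathbb Z_2$, the ternary operation $m(x,y,z)\coloneqq x+y+z$, and a binary operation $\cdot$ defined as follows. In $\B$ it is the join $\lor$ for the order $0<1$. In $\A$ we set $\langle0,0\rangle\cdot\langle0,0\rangle\coloneqq\langle0,0\rangle$ and, in all other cases,
\[
\langle x_1,x_2\rangle\cdot\langle y_1,y_2\rangle\coloneqq\langle x_1\lor y_1,\,x_2+1\rangle .
\]
The first projection is a homomorphism from $\A$ onto $\B$. Let $\LL$ be determined by $\langle\A,\{\langle0,0\rangle\}\rangle$ and $\langle\B,\{1\}\rangle$. It is uniformly polynomially protoalgebraic by Example \ref{Ex:Maltsev}.

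In either matrix, if $z$ is designated, then $m(x,y,z)$ is designated exactly when $x=y$. Hence $z\vdash_{\LL}m(x,x,z)$, and any two formulas $\varphi(x,\vec v\,)$ and $\varphi(y,\vec v\,)$ are interderivable in the presence of $z$ and $m(x,y,z)$. So for every model $\langle\C,F\rangle$ and every $t\in F$,
\begin{equation}\label{Eq:Regular}
\langle c,d\rangle\in\Om F\iff m(c,d,t)\in F .
\end{equation}
In particular $\Om$ is monotone on non-empty filters, and thus coincides with $\Su$ on them.

In $\A$ the equation $x\cdot y=x$ holds only for $x=y=\langle0,0\rangle$. From this, and from the definition of $\B$, we see that $\LL$ validates
\begin{gather*}
z\vdash m(z\cdot z,z,z),\qquad z,\,m(y\cdot y,y,z)\vdash m(z\cdot y,z,z),\\
z,\,m(y\cdot z,y,z)\vdash m(y,z,z).
\end{gather*}
Let $F$ and $G$ be non-empty filters on an algebra with $\Om F=\Om G=\theta$, and take $a\in F$ and $b\in G$. We use \eqref{Eq:Regular} three times. The first rule, applied in $G$, gives $\langle b\cdot b,b\rangle\in\theta$. Then the second, applied in $F$, gives $\langle a\cdot b,a\rangle\in\theta$. Then the third, applied in $G$, gives $\langle a,b\rangle\in\theta$. Hence $a\in G$ and $b\in F$, and we conclude that $F=G$. So $\Om$ and $\Su$ are almost injective on the filters of every algebra.

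However, $F\coloneqq\{\langle0,0\rangle\}$ and $G\coloneqq\{1\}\times\mathbb Z_2$ are disjoint non-empty filters on $\A$, and $\Om F=\Id\subseteq\Om G$ by \eqref{Eq:Regular}. By Theorem \ref{Thm:Known}(2), truth is not almost parametrically equationally definable for $\LL$.
\qed
\end{exa}

\begin{thebibliography}{99}

\bibitem{BaRa03} G.~D. Barbour and J.~G. Raftery. Quasivarieties of logic, regularity conditions and parameterized algebraization. \emph{Studia Logica}, 74:99--152, 2003.

\bibitem{BP86} W.~J. Blok and D. Pigozzi. Protoalgebraic logics. \emph{Studia Logica}, 45:337--369, 1986.

\bibitem{Bou09} F. Bou, F. Esteva, J.~M. Font, A. Gil, L. Godo, A. Torrens and V. Verd\'u. Logics preserving degrees of truth from varieties of residuated lattices. \emph{Journal of Logic and Computation}, 19:1031--1069, 2009. arXiv:0803.1648.

\bibitem{Cz01} J. Czelakowski. \emph{Protoalgebraic Logics}. Kluwer, Dordrecht, 2001.

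\bibitem{CzJa00} J. Czelakowski and R. Jansana. Weakly algebraizable logics. \emph{The Journal of Symbolic Logic}, 65:641--668, 2000.

\bibitem{Font} J.~M. Font. \emph{Abstract Algebraic Logic: An Introductory Textbook}. College Publications, London, 2016.

\bibitem{He97} B. Herrmann. Characterizing equivalential and algebraizable logics by the Leibniz operator. \emph{Studia Logica}, 58:305--323, 1997.

\bibitem{JaMo} R. Jansana and T. Moraschini. The poset of all logics II: Leibniz classes and hierarchy. \emph{The Journal of Symbolic Logic}, published online in 2021. arXiv:2002.07792.

\bibitem{Kunen} K. Kunen. \emph{Set Theory: An Introduction to Independence Proofs}. North-Holland, Amsterdam, 1980.

\bibitem{Mo18} T. Moraschini. A study of truth predicates in matrix semantics. \emph{The Review of Symbolic Logic}, 11:780--804, 2018. Results are numbered as in the arXiv version of 2019.

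\bibitem{Ra06} J.~G. Raftery. The equational definability of truth predicates. \emph{Reports on Mathematical Logic}, 41:95--149, 2006.

\end{thebibliography}

\end{document}
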